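\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\Real}{\mathbb R}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short uniqueness proof for the CH equation]{A short proof of the uniqueness of dissipative solutions for the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 35A02, 35L45 Secondary: 35B35, 35B60}
\keywords{Camassa--Holm equation, uniqueness, stability, dissipative solutions}

\begin{abstract}
We give a short proof of Grunert's theorem that the Camassa--Holm equation has exactly one global weak dissipative solution for each $u_0\in H^1(\Real)$ whose derivative is bounded from above. Along characteristics, the square root of the Jacobian solves a linear equation until its first zero and vanishes afterwards. This allows us to compare two wave profiles directly, without an energy measure, backward characteristics, or the well-posedness of a Lagrangian system. The resulting estimate is independent of the upper bound for $u_x$, and so it also yields Jamr\'oz's uniqueness theorem for arbitrary data in $H^1(\Real)$.
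\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm (CH) equation
\begin{equation*}
u_t-u_{txx}+3uu_x-2u_xu_{xx}-uu_{xxx}=0
\end{equation*}
is an integrable model for shallow water waves \cite{CH}. For wave profiles in $H^1(\Real)$ it is understood in the nonlocal form
\begin{equation}\label{CH}
u_t+uu_x=-p_x,\qquad p(t,x)=\frac14\int_\Real e^{-|x-x'|}(2u^2+u_x^2)(t,x')\,dx'.
\end{equation}
Solutions may break in finite time: $u_x$ tends to $-\infty$, and part of the energy $(u^2+u_x^2)\,dx$ collects on a null set. The equation does not decide what happens to that part. Conservative solutions return it to the wave \cite{BC2,BCZ}, whereas dissipative solutions discard it \cite{XZ,BC,HR,GHR}. The latter satisfy an upper bound on $u_x$ at positive times.

We know of two general proofs that dissipative solutions are unique; peakon-antipeakon data are also treated in \cite{CCM}. Jamr\'oz \cite{J} considers weak solutions with $u_x\leq C(1+1/t)$ whose energy never exceeds its initial value. Using a theory of nonunique forward and backward characteristics, he shows that they solve the Lagrangian system of Bressan and Constantin \cite{BC}. Grunert \cite{G} assumes that $u_{0,x}$ is bounded from above and adds to $u$ a measure $\nu$, which also records the discarded energy. She uses $\nu$ to define Lagrangian coordinates, derives one by one the equations of the system in \cite{GHR}, and shows by relabeling that $u$ does not depend on $\nu$. Both proofs end by quoting the unique solvability of a system of differential equations in a Banach space with discontinuous right hand side.

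Here we prove the main results of \cite{G}, Theorems~\ref{main} and~\ref{main2} below, by a direct comparison. The idea is as follows. If $u_x$ is bounded from above, then the forward characteristics $y(t,\xi)$ with $y(0,\xi)=\xi$ are unique, and $y(t,\cdot)$ is Lipschitz continuous and onto. Hence one may substitute $x'=y(t,\eta)$ in \eqref{CH} even after wave breaking, and no other coordinates are needed. The function $z=\sqrt{y_\xi}$ solves the \emph{linear} equation
\begin{equation}\label{int:z}
z_{tt}=\tfrac12(u^2-p)(t,y)\,z
\end{equation}
up to its first zero $\tau(\xi)$, and $u_x^2\,dx$ turns into $4z_t^2\one_{\{t<\tau\}}\,d\xi$. The only obstacle to a Lipschitz estimate is the indicator function. To deal with it, we continue $z$ beyond $\tau$ as a solution of \eqref{int:z}. On a short time interval $z$ can cross zero only with a speed comparable to $|u_{0,x}(\xi)|$, and this controls the difference of the breaking times of two solutions. The outcome is the short time estimate
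\begin{equation*}
\norm{u(t)-\tilde u(t)}_\infty\leq C\norm{u(0)-\tilde u(0)}_{H^1}^{1/2}
\end{equation*}
of Theorem~\ref{thm:stab}, where $C$ depends only on a bound for the energy. As $\nu$ does not appear, $u$ is automatically independent of it. As $C$ does not involve the upper bound for $u_x$, the uniqueness theorem of \cite{J} follows in a few lines, see Theorem~\ref{thm:J}.

Several ingredients are known. Lemma~\ref{lem:U} and the averaging in its proof are due to Dafermos \cite{D}. The variable $\sqrt{y_\xi}$ was used by Lenells \cite{Len} for the Hunter--Saxton equation, and by Lee \cite{Lee}, who constructed periodic conservative solutions of the CH equation from \eqref{int:z}; see also \cite{LYY}. Transversal crossing at wave breaking underlies the construction in \cite{BC}, and differences of $p$ and $p_x$ are measured in $L^1$ with respect to time in \cite{HR,GHR}. The uniqueness of $\nu$ follows from the usual duality argument for one-sided Lipschitz velocities, cf.~\cite{BJ}. Our contribution is the short derivation of the stopped equation \eqref{int:z} for an arbitrary weak solution with $u_x$ bounded from above, and the comparison based on it.

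Apart from textbook real analysis, we quote only one result, namely the existence of the solution from \cite{GHR} to which Theorem~\ref{main} refers. Section~\ref{sec:class} recalls it and checks that it is dissipative in the sense of \cite{G}. The uniqueness arguments in Sections~\ref{sec:pair} and~\ref{sec:profile} do not use it.

\section{The class of dissipative solutions}\label{sec:class}

\begin{definition}[Weak solutions]\label{def:weak}
A continuous function $u:[0,T]\times\Real\to\Real$ is a weak solution with energy at most $E$ if $\norm{u(t)}_{H^1}^2\leq E$ for all $t$ and \eqref{CH} holds in the sense of distributions. A global weak solution is a function on $[0,\infty)\times\Real$ which is a weak solution on every strip $[0,T]\times\Real$, where $E$ may depend on $T$.
\end{definition}

For a weak solution, $p_x(t,\cdot)$ is absolutely continuous and
\begin{equation}\label{bounds}
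u^2\leq E,\quad |p_x|\leq p\leq E,\quad \norm{p(t)}_2\leq E,\quad -p_{xx}=\tfrac12u_x^2+u^2-p.
\end{equation}
In particular, $u_t=-uu_x-p_x$ is bounded in $L^2(\Real)$, so that $u\in H^1((0,T)\times\Real)$.

We will often use the substitution rule for a nondecreasing Lipschitz function $y$ from $\Real$ onto $\Real$: for every locally integrable Borel function $\varphi$,
\begin{equation}\label{subst}
\int_{y(\xi_1)}^{y(\xi_2)}\varphi(x)\,dx=\int_{\xi_1}^{\xi_2}\varphi(y(\xi))y_\xi(\xi)\,d\xi.
\end{equation}
Equivalently, if $\Phi$ is locally absolutely continuous, then so is $\Phi\circ y$, with derivative $\Phi'(y)y_\xi$.

The next two definitions are those of \cite{G}. Let $H^1_u(\Real)$ be the set of functions in $H^1(\Real)$ whose derivative is essentially bounded from above. Let $\D$ be the set of pairs $(u,\nu)$, where $u\in H^1_u(\Real)$ and $\nu$ is a finite positive Radon measure with absolutely continuous part $(u^2+u_x^2)\,dx$.

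\begin{definition}\label{def:pair}
A pair $(u,\nu)$, defined for $t\geq0$, is a global weak dissipative solution if the following holds for all $0\leq T_1<T_2$.
\begin{enumerate}
\item\label{c1} $(u(t),\nu(t))\in\D$ for every $t\geq0$.
\item\label{c2} On $[T_1,T_2]\times\Real$, $u$ is H\"older continuous with exponent $\frac12$, and it is Lipschitz continuous in $t$ with values in $L^2(\Real)$.
\item\label{c3} There is a $D>0$ such that $u_x(t,\cdot)\leq D$ almost everywhere for every $t\geq0$.
\item\label{c4} $F(t,x)=\int_{-\infty}^x(u^2+u_x^2)(t,x')\,dx'$ satisfies $F(s,x')\to F(t,x)$ whenever $(s,x')\to(t,x)$ with $s\geq t$.
\item\label{c5} The functions $p$ and $p_x$ have the same one-sided continuity as $F$.
\item\label{c6} For Lipschitz curves $\sigma:[T_1,T_2]\to\Real$, the total variation of $t\mapsto p(t,\sigma(t))$ has a finite bound which depends on $\sigma$ only through its Lipschitz constant.
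\item\label{c7} For all $\phi\in C_c^\infty([T_1,T_2]\times\Real)$,
\begin{equation*}
\Big[\int_\Real u\phi\,dx\Big]_{T_1}^{T_2}=\int_{T_1}^{T_2}\!\!\int_\Real\big(u\phi_t+\tfrac12u^2\phi_x-p_x\phi\big)\,dx\,dt.
\end{equation*}
\item\label{c8} For the same $\phi$, and with $f=u^3-2pu$,
\begin{equation*}
\Big[\int_\Real\phi\,d\nu(t)\Big]_{T_1}^{T_2}=\int_{T_1}^{T_2}\!\!\int_\Real(\phi_t+u\phi_x)\,d\nu(t)\,dt-\int_{T_1}^{T_2}\!\!\int_\Real f\phi_x\,dx\,dt.
\end{equation*}
\item\label{c9} The map $t\mapsto\nu(t)$ is weakly continuous.
\end{enumerate}
\end{definition}

By \eqref{c9}, the mass $\nu(t,\Real)\geq\norm{u(t)}_{H^1}^2$ is bounded on bounded time intervals.\footnote{This remains true if \eqref{c9} is tested only against compactly supported functions. On a strip, $u$ and $p$ are bounded by \eqref{c2} and \eqref{c6}. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Taking $\phi=\chi(|x|+t\norm{u}_\infty-R)$ in \eqref{c8} and letting $R\to\infty$ gives $\nu(t,\Real)\leq\nu(0,\Real)+2t\norm{f}_\infty$.} Thus $u$ is a global weak solution in the sense of Definition~\ref{def:weak}.

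\begin{definition}\label{def:profile}
A function $u$ is a global weak dissipative solution with initial data $u_0\in H^1_u(\Real)$ if $u(t)\in H^1_u(\Real)$ for all $t\geq0$ and, for every $\nu_0$ with $(u_0,\nu_0)\in\D$, the solutions in the sense of Definition~\ref{def:pair} with initial data $(u_0,\nu_0)$ have $u$ as their first component.
\end{definition}

We now state the existence result of Grunert, Holden, and Raynaud \cite{GHR} in the fully dissipative case with vanishing density. In their notation, $\alpha=1$, $\rho=0$, and the two initial measures are $u_{0,x}^2\,dx$ and $\nu_0-u_0^2\,dx$. As in \cite{G}, we include $u^2\,dx$ in $\nu$. The symbol $y_\#$ denotes the push-forward by $y(t,\cdot)$.

\begin{theorem}[\cite{GHR}]\label{thm:GHR}
For $(u_0,\nu_0)\in\D$ there are a global weak solution $u$ with $u(0)=u_0$ and functions $y(t,\xi)$, $h(t,\xi)\geq0$, and $\tau(\xi)\in[0,\infty]$ with the following properties, where $(U,P,Q)=(u,p,p_x)(t,y)$ and $\bar h=h\one_{\{t<\tau\}}$.
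\begin{itemize}
\item On every strip, $y$ and $U$ are Lipschitz continuous. For every $t$, the map $y(t,\cdot)$ is nondecreasing and onto, and $h(t,\cdot)\in L^1(\Real)$.
\item For almost every $\xi$, one has $y_\xi>0$ if and only if $t<\tau$. Moreover, $y_\xi\bar h=U_\xi^2$ and, in integrated form,
\begin{gather*}
y_t=U,\qquad U_t=-Q,\qquad h_t=2(U^2-P)U_\xi,\\
y_{\xi t}=U_\xi,\qquad U_{\xi t}=\tfrac12\bar h+(U^2-P)y_\xi.
\end{gather*}
\item For every $t$, $u_x^2\,dx=y_\#(\bar h\,d\xi)$. The measures $\nu(t)=u^2\,dx+y_\#(h\,d\xi)$ satisfy $\nu(0)=\nu_0$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:exist}
The pair $(u,\nu)$ in Theorem~\ref{thm:GHR} satisfies Definition~\ref{def:pair}.
\end{lemma}

\begin{proof}
Let $0\leq s\leq t\leq T_2$. In this proof, $C$ may depend on the solution and on $T_2$. Every weak solution satisfies \eqref{c7}. It also satisfies \eqref{c2}, because $u_t$ and $u_x$ are bounded in $L^2(\Real)$ and $\norm{v}_\infty^2\leq\norm{v}_2\norm{v_x}_2$ for $v=u(t)-u(s)$.

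\emph{The measure.} Put $w=U^2y_\xi+h$. Then
\begin{equation*}
\nu=y_\#(w\,d\xi),\qquad (u^2+u_x^2)\,dx=y_\#(w\one_{\{t<\tau\}}\,d\xi),\qquad w_t=f_x(t,y)y_\xi.
\end{equation*}
Integrating $\partial_t(\phi(t,y)w)$ in $t$ and $\xi$ gives \eqref{c8}. By \eqref{bounds}, $f_x$ is bounded in $L^1(\Real)$ and has integral zero. Hence $\norm{w(t)-w(s)}_1\leq C(t-s)$, which gives \eqref{c9}, and $\int w\,d\xi$ equals $E=\nu_0(\Real)$ at all times.

\emph{The upper bound for $u_x$.} Here we argue as in \cite{HR,G}. For $t<\tau$, the quotient $\alpha=U_\xi/y_\xi$ satisfies $\alpha_t=-\frac12\alpha^2+U^2-P\leq E-\frac12\alpha^2$. If $D>\sqrt{2E}$ is an upper bound for $u_{0,x}$, it follows that $U_\xi\leq Dy_\xi$ for all times, which is \eqref{c3}. The measure $\nu-(u^2+u_x^2)\,dx$ is carried by the null set $y(t,\{y_\xi=0\})$, so \eqref{c1} holds as well.

\emph{The loss of energy.} Let $\mathcal E(t)=\norm{u(t)}_{H^1}^2=E-\int_{\{\tau\leq t\}}w(t,\xi)\,d\xi$. Since $w$ is constant in time after $\tau$,
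\begin{equation}\label{loss}
\mathcal E(s)-\mathcal E(t)=\int_{\{s<\tau\leq t\}}w(t,\xi)\,d\xi\geq0.
\end{equation}
The map $t\mapsto u(t)\in H^1(\Real)$ is weakly continuous and its norm does not increase, so it is strongly continuous from the right. Hence $F$, $p$, and $p_x$, which are continuous in $x$, are continuous from the right in $t$, uniformly in $x$. This proves \eqref{c4} and \eqref{c5}. Finally,
\begin{equation*}
4p(t,x)=\int_\Real e^{-|x-x'|}u^2(t,x')\,dx'+\int_{\{\tau>t\}}e^{-|x-y(t,\xi)|}w(t,\xi)\,d\xi,
\end{equation*}
where $u^2$ and $w$ are Lipschitz continuous in $t$ with values in $L^1(\Real)$. By \eqref{loss},
\begin{equation*}
|p(t,x)-p(s,x')|\leq C(t-s+|x-x'|)+\mathcal E(s)-\mathcal E(t).
\end{equation*}
Along a curve with Lipschitz constant $L$, the total variation of $p$ is therefore at most $C(1+L)(T_2-T_1)+E$, which is \eqref{c6}.
\end{proof}

\section{Uniqueness of the pair $(u,\nu)$}\label{sec:pair}

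The aim of this section is the following result, which is \cite[Theorem 3.1]{G}.

\begin{theorem}\label{main}
For every $(u_0,\nu_0)\in\D$ there is exactly one global weak dissipative solution $(u,\nu)$ in the sense of Definition~\ref{def:pair} with these initial data. It is the solution constructed in \cite{GHR}.
\end{theorem}

We deduce it from an estimate which involves the wave profile alone.

\begin{theorem}\label{thm:stab}
For every $E>0$ there are $T>0$ and $C>0$, depending only on $E$, with the following property. If $u$ and $\tilde u$ are weak solutions on $[0,T]\times\Real$ with energy at most $E$, and $u_x$ and $\tilde u_x$ are bounded from above, then
\begin{equation*}
\norm{u(t)-\tilde u(t)}_\infty\leq C\norm{u(0)-\tilde u(0)}_{H^1}^{1/2}\quad\text{for all }t\in[0,T].
\end{equation*}
\end{theorem}

\emph{Notation:} Until Theorem~\ref{thm:stab} is proved, $u$ and $\tilde u$ are as in its statement, and
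\begin{equation}\label{T}
T\leq\tfrac12,\qquad ET\leq\tfrac18.
\end{equation}
The letter $C$ stands for constants which depend only on $E$. We take $u_x$ to be the classical derivative where it exists and zero elsewhere. This is a Borel function, and $u_x\leq D$ everywhere for some $D>0$. The symbols $y$, $U$, $P$, $Q$, and $\tau$ are defined anew in terms of $u$, and a tilde marks the corresponding quantities for $\tilde u$.

\subsection{The integral equations for $y$ and $U$}

Since $u$ is bounded and continuous, the problem
\begin{equation*}
y_t(t,\xi)=u(t,y(t,\xi)),\qquad y(0,\xi)=\xi,
\end{equation*}
has a solution on $[0,T]$, and $|y(t,\xi)-\xi|\leq\sqrt E$. Any two characteristics satisfy $\partial_t(y_1-y_2)^2\leq2D(y_1-y_2)^2$. Thus the solution is unique, characteristics which meet stay together, and $y(t,\cdot)$ is nondecreasing, onto, and Lipschitz continuous with constant $e^{Dt}$. In particular, \eqref{subst} applies. Write $(U,P,Q)(t,\xi)=(u,p,p_x)(t,y(t,\xi))$.

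\begin{lemma}\label{lem:U}
For all $(t,\xi)\in[0,T]\times\Real$,
\begin{equation}\label{yU}
y(t,\xi)=\xi+\int_0^tU(s,\xi)\,ds,\qquad U(t,\xi)=u(0,\xi)-\int_0^tQ(s,\xi)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Only the second identity needs a proof. Fix $\xi$ and let $v(t,x)=u(t,y(t,\xi)+x)$. As $y(\cdot,\xi)$ is $C^1$, the continuous function $v$ belongs to $H^1((0,T)\times\Real)$ and satisfies $v_t+(v-v(t,0))v_x=-p_x(t,y+x)$. Integrating over $(0,t)\times(0,\varepsilon)$ and dividing by $\varepsilon$, we find
\begin{multline*}
\frac1\varepsilon\int_0^\varepsilon\big(v(t,x)-v(0,x)\big)\,dx\\
=-\int_0^t\Big(\frac{(v(s,\varepsilon)-v(s,0))^2}{2\varepsilon}+\frac{p(s,y+\varepsilon)-p(s,y)}{\varepsilon}\Big)\,ds.
\end{multline*}
The first quotient is at most $\int_0^\varepsilon v_x^2(s,x)\,dx$, which is bounded by $E$ and tends to zero with $\varepsilon$. The second is bounded in modulus by $E$ and tends to $Q(s,\xi)$. Dominated convergence gives the claim.
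\end{proof}

\subsection{The linear equation for $\sqrt{y_\xi}$}

For each $\xi$, let $z(\cdot,\xi)\in W^{2,\infty}(0,T)$ be the solution of
\begin{equation}\label{z}
z_{tt}=az,\qquad z(0,\xi)=1,\qquad z_t(0,\xi)=b(\xi),
\end{equation}
where $a=\frac12(U^2-P)$ and $b=\frac12u_x(0,\cdot)$. By \eqref{bounds}, $|a|\leq E$. Let $\tau(\xi)$ be the first zero of $z(\cdot,\xi)$ in $[0,T]$, and $\tau(\xi)=\infty$ if there is none.

\begin{lemma}\label{lem:z}
For every $t\in[0,T]$ and almost every $\xi$,
\begin{equation*}
y_\xi=z^2\one_{\{t<\tau\}}\qquad\text{and}\qquad u_x^2(t,y)\,y_\xi=4z_t^2\one_{\{t<\tau\}}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\alpha=u_x(t,y)$. By \eqref{subst} and \eqref{bounds}, the functions $U(t,\cdot)$ and $Q(t,\cdot)$ are locally absolutely continuous, with
\begin{equation*}
U_\xi=\alpha y_\xi,\qquad -Q_\xi=(\tfrac12\alpha^2+2a)y_\xi,
\end{equation*}
and these derivatives are integrable over bounded subsets of $[0,T]\times\Real$. Set
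\begin{equation*}
J=1+\int_0^tU_\xi\,ds,\qquad W=2b-\int_0^tQ_\xi\,ds.
\end{equation*}
By \eqref{yU} and Fubini's theorem, we have for every $t$
\begin{equation}\label{JW}
y_\xi=J\quad\text{and}\quad\alpha y_\xi=W\quad\text{for almost every }\xi.
\end{equation}
Using Fubini's theorem once more, we see that for almost every $\xi$ the functions $J\geq0$ and $W$ are absolutely continuous in $t$ and satisfy
\begin{equation*}
J_t=W=\alpha J,\qquad W_t=(\tfrac12\alpha^2+2a)J\qquad\text{for almost every }t.
\end{equation*}
Fix such a $\xi$. As long as $J>0$, we have $(\sqrt J)_t=W/(2\sqrt J)$ and
\begin{equation*}
(\sqrt J)_{tt}=\frac{W_t}{2\sqrt J}-\frac{W^2}{4J^{3/2}}=a\sqrt J.
\end{equation*}
Thus $\sqrt J$ solves \eqref{z} until it first vanishes, that is, $J=z^2$ and $W=2zz_t$ up to time $\tau$. After that time $J=0$, because $J\geq0$ and $J_t\leq DJ$. The lemma now follows from \eqref{JW}, since $\alpha^2y_\xi$ equals $W^2/J$ where $J>0$ and vanishes where $J=0$.
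\end{proof}

Introduce
\begin{equation*}
G=U^2z^2+2z_t^2,\qquad g=G\one_{\{t<\tau\}},\qquad k(t,\xi,\eta)=e^{-|y(t,\xi)-y(t,\eta)|}.
\end{equation*}
In the integrals for $p$ and $p_x$ at $x=y(t,\xi)$, substitute $x'=y(t,\eta)$ on either side of $x$. By Lemma~\ref{lem:z}, we obtain for all $t$ and $\xi$
\begin{equation}\label{PQ}
\begin{aligned}
P(t,\xi)&=\frac12\int_\Real k(t,\xi,\eta)g(t,\eta)\,d\eta,\\
Q(t,\xi)&=\frac12\int_\Real\sign(\eta-\xi)k(t,\xi,\eta)g(t,\eta)\,d\eta.
\end{aligned}
\end{equation}
The constant $D$ does not occur in \eqref{yU}, \eqref{z}, or \eqref{PQ}, and the comparison uses only these equations.

\subsection{The comparison of two solutions}

Let $\delta_0=\norm{u(0)-\tilde u(0)}_{H^1}$ and
\begin{equation*}
\delta=\delta_0+\sup_{\xi\in\Real}\int_0^T\big(|P-\tilde P|+|Q-\tilde Q|\big)(t,\xi)\,dt,
\end{equation*}
which is finite by \eqref{bounds}. From \eqref{yU} we get, for all $t$ and $\xi$,
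\begin{equation}\label{diff}
|U-\tilde U|\leq\delta,\qquad|y-\tilde y|\leq\delta,\qquad\int_0^T|a-\tilde a|\,dt\leq C\delta.
\end{equation}

\begin{lemma}\label{lem:g}
Let $m=1+|b|+|\tilde b|$. For every $\xi$ one has $0\leq g,\tilde g\leq Cm^2$ and
\begin{equation*}
\int_0^T|g-\tilde g|\,dt\leq CTm\big(m\delta+|b-\tilde b|\big).
\end{equation*}
\end{lemma}

\begin{proof}
Fix $\xi$, and let $\norm{\cdot}$ be the maximum norm on $[0,T]$. By \eqref{z} and \eqref{T}, we have $\norm{z_t-b}\leq\frac18\norm{z}$ and $\norm z\leq1+\frac12\norm{z_t}$. Hence
\begin{equation}\label{zbound}
\norm{z}\leq2(1+|b|),\qquad\norm{z_t-b}\leq\tfrac14(1+|b|),\qquad G\leq C(1+|b|)^2,
\end{equation}
and likewise for $\tilde z$. Let $d=\norm{z_t-\tilde z_t}$, so that $\norm{z-\tilde z}\leq Td$. Integrating
\begin{equation*}
(z-\tilde z)_{tt}=a(z-\tilde z)+(a-\tilde a)\tilde z
\end{equation*}
and using \eqref{diff} gives $d\leq|b-\tilde b|+ET^2d+Cm\delta$. Consequently,
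\begin{equation}\label{d}
d\leq C\big(m\delta+|b-\tilde b|\big)\qquad\text{and}\qquad\Vert G-\tilde G\Vert\leq Cm\big(m\delta+|b-\tilde b|\big).
\end{equation}
This settles the case $\tau=\tilde\tau$. By symmetry, it remains to consider $\tau<\tilde\tau$, where
\begin{equation*}
|g-\tilde g|\leq|G-\tilde G|+G\one_{\{\tau\leq t<\tilde\tau\}}.
\end{equation*}
In this case $z$ has a zero in $[0,T]$. This forces $b<-1$, for otherwise \eqref{zbound} would give $z_t\geq-\frac32$ and thus $z\geq\frac14$. By \eqref{zbound} again, $z_t\leq-\frac12|b|$ and $G\leq Cb^2$ on all of $[0,T]$. If $t\in[0,T]$ and $\tau\leq t<\tilde\tau$, then $\tilde z(t)>0$, and so
\begin{equation*}
\tfrac12|b|(t-\tau)\leq-z(t)\leq\tilde z(t)-z(t)\leq Td.
\end{equation*}
These times therefore form an interval of length at most $2Td/|b|$. The integral of $G$ over it is at most $CT|b|d\leq CTmd$, and \eqref{d} completes the proof.
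\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Since $|y-\xi|$ and $|\tilde y-\xi|$ are at most $\sqrt E$, both $k$ and $\tilde k$ are bounded by $Ce^{-|\xi-\eta|}$. By \eqref{diff}, $|k-\tilde k|\leq2\delta\max(k,\tilde k)$. Hence \eqref{PQ} and Lemma~\ref{lem:g} yield
\begin{align*}
\int_0^T\big(|P-\tilde P|+|Q-\tilde Q|\big)(t,\xi)\,dt
&\leq C\int_\Real e^{-|\xi-\eta|}\int_0^T\big(\delta\tilde g+|g-\tilde g|\big)(t,\eta)\,dt\,d\eta\\
&\leq CT\int_\Real e^{-|\xi-\eta|}\big(m^2\delta+m|b-\tilde b|\big)(\eta)\,d\eta\\
&\leq CT\delta.
\end{align*}
The last step uses $\int e^{-|\xi-\eta|}m^2\,d\eta\leq C$, the Cauchy--Schwarz inequality, and $\Vert b-\tilde b\Vert_2\leq\delta$. Thus $\delta\leq\delta_0+CT\delta$. We fix $T=T(E)$ such that \eqref{T} holds and $CT\leq\frac12$, and obtain $\delta\leq2\delta_0$.

Given $t$, every $x$ is of the form $y(t,\xi)$, and
\begin{equation*}
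|u(t,x)-\tilde u(t,x)|\leq|U-\tilde U|+|\tilde u(t,\tilde y)-\tilde u(t,y)|\leq\delta+\sqrt{E\delta}\leq C\sqrt{\delta_0},
\end{equation*}
because $\delta_0\leq2\sqrt E$.
\end{proof}

\subsection{The end of the proof of Theorem~\ref{main}}\label{sec:end}

By Lemma~\ref{lem:exist}, the solution from \cite{GHR} satisfies Definition~\ref{def:pair}. It remains to show that two solutions $(u,\nu)$ and $(\tilde u,\tilde\nu)$ with the same initial data agree at any given time $t_1>0$.

On $[0,t_1+1]\times\Real$, both $u$ and $\tilde u$ are weak solutions with energy at most some $E$, and their derivatives in $x$ are bounded from above. Applying Theorem~\ref{thm:stab} on $[0,T]$, $[T,2T]$, and so on, we get $u=\tilde u$ up to time $t_1$.

By Definition~\ref{def:pair}~\eqref{c8}, the difference $\lambda=\nu-\tilde\nu$ then solves $\lambda_t+(u\lambda)_x=0$ with $\lambda(0)=0$. Extend $u$ by $u_0$ to negative times and mollify in $(t,x)$. This gives smooth functions $u^\varepsilon$ with $u^\varepsilon_x\leq D$, which converge to $u$ uniformly on $[0,t_1]\times\Real$. Given $\psi\in C_c^\infty(\Real)$, let $\phi\in C_c^\infty([0,t_1]\times\Real)$ solve
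\begin{equation*}
\phi_t+u^\varepsilon\phi_x=0,\qquad\phi(t_1,\cdot)=\psi.
\end{equation*}
The function $\phi(t,\cdot)$ is the composition of $\psi$ with the flow of $u^\varepsilon$ from $t$ to $t_1$, so $|\phi_x|\leq e^{Dt_1}\norm{\psi'}_\infty$. As the masses of $\nu(t)$ and $\tilde\nu(t)$ are bounded on $[0,t_1]$,
\begin{equation*}
\int_\Real\psi\,d\lambda(t_1)=\int_0^{t_1}\!\!\int_\Real(u-u^\varepsilon)\phi_x\,d\lambda(t)\,dt\longrightarrow0\quad\text{as }\varepsilon\to0.
\end{equation*}
Hence $\nu(t_1)=\tilde\nu(t_1)$. \qed

\section{Uniqueness of the wave profile $u$}\label{sec:profile}

The first assertion of the next theorem is \cite[Theorem 4.1]{G}. The second shows that the upper bound for $u_x$ alone singles out the dissipative solution among all weak solutions.

\begin{theorem}\label{main2}
For every $u_0\in H^1_u(\Real)$ there is exactly one global weak dissipative solution $u$ in the sense of Definition~\ref{def:profile}. It is the only global weak solution with initial data $u_0$ for which $u_x$ is bounded from above on every strip $[0,T]\times\Real$.
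\end{theorem}

\begin{proof}
Iterating Theorem~\ref{thm:stab} as in Section~\ref{sec:end} shows that there is at most one global weak solution with the stated properties. For each $\nu_0$ with $(u_0,\nu_0)\in\D$, for instance $\nu_0=(u_0^2+u_{0,x}^2)\,dx$, the first component of the solution in Theorem~\ref{main} has these properties. It is therefore the same for all $\nu_0$.
\end{proof}

We close with the uniqueness theorem of Jamr\'oz \cite{J}, in which $u_{0,x}$ need not be bounded from above.

\begin{theorem}\label{thm:J}
For every $u_0\in H^1(\Real)$ there is at most one global weak solution with $u(0)=u_0$ such that, for some constant $K$ and all $t>0$,
\begin{equation*}
u_x(t,\cdot)\leq K\Big(1+\frac1t\Big)\qquad\text{and}\qquad\norm{u(t)}_{H^1}\leq\norm{u_0}_{H^1}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $u$ and $\tilde u$ be two such solutions, and take $T$ and $C$ from Theorem~\ref{thm:stab} for some $E>\norm{u_0}_{H^1}^2$. For $s>0$, that theorem applies on $[s,s+T]$ and gives
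\begin{equation*}
\norm{u(t)-\tilde u(t)}_\infty\leq C\norm{u(s)-\tilde u(s)}_{H^1}^{1/2}\quad\text{for }s\leq t\leq s+T.
\end{equation*}
As $s\downarrow0$, both $u(s)$ and $\tilde u(s)$ converge to $u_0$ weakly in $H^1(\Real)$, and hence strongly, by the bound on their norms. Thus $u=\tilde u$ on $[0,T]\times\Real$. Taking $s=T,2T,\dots$ in the same inequality proves equality for all times.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} F. Bouchut and F. James, \emph{One-dimensional transport equations with discontinuous coefficients}, Nonlinear Anal. \textbf{32} (1998), 891--933.

\bibitem{BCZ} A. Bressan, G. Chen, and Q. Zhang, \emph{Uniqueness of conservative solutions to the Camassa--Holm equation via characteristics}, Discrete Contin. Dyn. Syst. \textbf{35} (2015), 25--42.

\bibitem{BC2} A. Bressan and A. Constantin, \emph{Global conservative solutions of the Camassa--Holm equation}, Arch. Ration. Mech. Anal. \textbf{183} (2007), 215--239.

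\bibitem{BC} A. Bressan and A. Constantin, \emph{Global dissipative solutions of the Camassa--Holm equation}, Anal. Appl. \textbf{5} (2007), 1--27.

\bibitem{CCM} H. Cai, G. Chen, and H. Mei, \emph{Uniqueness of dissipative solution for Camassa--Holm equation with peakon-antipeakon initial data}, arXiv:2008.06946.

\bibitem{CH} R. Camassa and D. D. Holm, \emph{An integrable shallow water equation with peaked solitons}, Phys. Rev. Lett. \textbf{71} (1993), 1661--1664.

\bibitem{D} C. M. Dafermos, \emph{Generalized characteristics and the Hunter--Saxton equation}, J. Hyperbolic Differ. Equ. \textbf{8} (2011), 159--168.

\bibitem{G} K. Grunert, \emph{Uniqueness of dissipative solutions for the Camassa--Holm equation}, arXiv:2311.15344.

\bibitem{GHR} K. Grunert, H. Holden, and X. Raynaud, \emph{A continuous interpolation between conservative and dissipative solutions for the two-component Camassa--Holm system}, Forum Math. Sigma \textbf{3} (2015), e1; arXiv:1402.1060.

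\bibitem{HR} H. Holden and X. Raynaud, \emph{Dissipative solutions for the Camassa--Holm equation}, Discrete Contin. Dyn. Syst. \textbf{24} (2009), 1047--1112.

\bibitem{J} G. Jamr\'oz, \emph{On uniqueness of dissipative solutions of the Camassa--Holm equation}, arXiv:1611.00333.

\bibitem{Lee} J. M. Lee, \emph{Global Lagrangian solutions of the Camassa--Holm equation}, arXiv:1710.05484.

\bibitem{Len} J. Lenells, \emph{Weak geodesic flow and global solutions of the Hunter--Saxton equation}, Discrete Contin. Dyn. Syst. \textbf{18} (2007), 643--656.

\bibitem{LYY} Z. Luo, W. Ye, and Z. Yin, \emph{A complete characterization of wave breaking for the Camassa--Holm equation}, arXiv:2612.09972.

\bibitem{XZ} Z. Xin and P. Zhang, \emph{On the weak solutions to a shallow water equation}, Comm. Pure Appl. Math. \textbf{53} (2000), 1411--1433.

\end{thebibliography}

\end{document}
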